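\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bphi}{\boldsymbol{\varphi}}

\title{Fiber-wise Linear Differential Operators via Delta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pugliese, Sparano and Vitagliano showed that the fiber-wise linear differential operators on a vector bundle $E$ form a Lie-Rinehart algebra isomorphic to that of the polynomial derivations of a line bundle over $E^\ast$. We give a short proof. Up to a sign, polynomial sections of the line bundle are the vertical derivatives of delta functions along the zero section of $E$, and the isomorphism consists in letting an operator act on them. We also recover the original description of the isomorphism in terms of symbols and multivectors.
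\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A geometric object on the total space of a vector bundle $E \to M$ is called \emph{fiber-wise linear} (FWL) when it has a suitable degree of homogeneity under the multiplication $h_t : E \to E$ by real numbers $t$ (see \cite{GR2009} for this point of view). Such an object usually has a second description involving the dual bundle. Thus FWL functions are sections of $E^\ast$, FWL vector fields are derivations of $E^\ast$, and FWL Poisson structures are Lie algebroid structures on $E^\ast$ \cite{mackenzie}. Pugliese, Sparano and Vitagliano \cite{PSV} added differential operators (DOs) to this list. They call a scalar DO $\Delta$ of order $q$ on $E$ fiber-wise linear if $h_t^\ast \Delta = t^{1-q}\Delta$ for $t \neq 0$, and their main result is the following (see Theorems \ref{theor:main} and \ref{theor:multi} for the detailed statements).

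\begin{theorem}[{\cite[Theorems 1.1 and 6.7]{PSV}}]\label{theor:0}
For every vector bundle $E \to M$, the FWL DOs on $E$ and the polynomial derivations of the line bundle $E^\ast \times_M \wedge^{\mathrm{top}} E \to E^\ast$ are isomorphic as Lie-Rinehart algebras over the fiber-wise polynomial functions on $E^\ast$. The isomorphism is $C^\infty(M)$-linear and sends degree $1-q$ to degree $q-1$.
\end{theorem}

In \cite{PSV} the isomorphism is defined by a formula involving iterated commutators, and it passes through an auxiliary Poisson algebra of multivectors with values in a line bundle. Separate computations then show that the formula is tensorial, that it is linear over polynomials, and that it preserves brackets.

The proof given here needs none of these computations. Let $u$ be linear coordinates on the fibers of $E$. Under a change of frame, the delta function $\delta(u)$ transforms like a generator of $\wedge^{\mathrm{top}}E$, up to sign. So the generalized functions $K(x, \partial/\partial u)\,\delta(u)$, with $K$ polynomial in the second argument, can be read as polynomial sections of the line bundle in Theorem \ref{theor:0}. A FWL DO acts on them, as it does on all generalized functions, and \emph{this action is the required derivation}. Since it is an action, it preserves products and commutators. Bijectivity is visible in coordinates.

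The ingredients are classical. Delta functions along a submanifold are treated in \cite[Chapter VI]{GS}. Trading derivatives of $\delta$ for polynomials is the algebraic Fourier transform, which is used in this way, for distributions supported at a point, in the F-method of Kobayashi and Pevzner \cite{KP}. The closest relative of Theorem \ref{theor:0} that we know comes from complex algebraic geometry, where the Fourier transform identifies DOs on a vector bundle with DOs on its dual, twisted by the determinant. See \cite{B} for the Fourier transform on vector bundles, and the appendix on this subject in Ginzburg and Riche \cite{GiR}, which works with canonical bundles and the exponential kernel on $E \times_M E^\ast$. Up to sign conventions, the map in Theorem \ref{theor:0} is a restriction of the smooth analogue of that identification. We use none of these results, nor any result of \cite{PSV}. Our contribution is only the observation that the action on delta functions proves the theorem directly.

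Section \ref{sec:FWL} contains the definitions and a coordinate normal form. Theorem \ref{theor:0} is proved in Section \ref{sec:delta}. Section \ref{sec:symbols} is not needed for that proof. It shows that our isomorphism is the one of \cite{PSV}, and it derives the multivector formulation given there.

\section{Core and Fiber-wise Linear Operators in Coordinates}\label{sec:FWL}

We follow the terminology of \cite{PSV}. Let $E \to M$ be a vector bundle of rank $n$, put $L = \wedge^n E$, and let $L_E$ and $L_{E^\ast}$ be the pull-backs of $L$ to $E$ and $E^\ast$. We regard sections of $L$ as sections of these pull-backs, and we let $h_t^\ast$ fix them. An operator $T$ on functions or sections has \emph{degree} $k$ if $h_t^\ast \circ T \circ h_{1/t}^\ast = t^k T$ for all $t \neq 0$. ``Order $q$'' always means ``order at most $q$''. A section $s$ of a vector bundle defines a vertical vector field $s^\uparrow$ on that bundle and a linear function $\ell_s$ on its dual. Finally,
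\[
R = \bigoplus_{q \geq 0} R_q, \qquad R_q = \Gamma (S^q E),
\]
is the algebra of fiber-wise polynomial functions on $E^\ast$, and $R_{-1} = 0$.

\begin{definition}
A scalar DO of order $q$ on $E$ is \emph{core} if it has degree $-q$, and \emph{FWL} if it has degree $1-q$. These operators form spaces $DO_{q,\core}(E)$ and $DO_{q,\lin}(E)$, whose direct sums over $q$ are $DO_\core(E)$ and $DO_\lin(E)$.
\end{definition}

A \emph{derivation} of a line bundle is a first order DO from the bundle to itself. Its symbol is a vector field. We write $\mathfrak D_\poly (L_{E^\ast})$ for the space of \emph{polynomial derivations} of $L_{E^\ast}$, i.e.~finite sums of derivations having an integer degree.

By a \emph{chart} we mean an open subset of $M$ with coordinates $(x^i)$ and a frame $(e_\alpha)$ of $E$. It gives coordinates $(x^i, u^\alpha)$ on $E$, dual coordinates $(x^i, \xi_\alpha)$ on $E^\ast$, and a generator $\Vol = e_1 \wedge \cdots \wedge e_n$ of $L$, which we use to trivialize $L_E$ and $L_{E^\ast}$. When we work in a chart, all spaces, including $R$, are taken over its domain. We put $\partial_i = \partial / \partial x^i$ and sum over repeated indices.

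\begin{lemma}\label{lem:normal}
The assignment $\ell_e \mapsto e^\uparrow$ extends to an isomorphism of $C^\infty (M)$-algebras $R \cong DO_\core (E)$. Identify the two algebras. Then, in a chart,
\begin{equation}\label{eq:comm}
[\partial_i, K] = \frac{\partial K}{\partial x^i}, \qquad [u^\alpha, K] = - \frac{\partial K}{\partial \xi_\alpha}, \qquad K \in R.
\end{equation}
Moreover, the FWL DOs of order $q$ are exactly the operators
\begin{equation}\label{eq:DO}
\Delta = F^i \circ \partial_i + G_\alpha \circ u^\alpha + H,
\end{equation}
and the derivations of $L_{E^\ast}$ of degree $q-1$ are exactly the operators
\begin{equation}\label{eq:der}
F^i \partial_i - G_\alpha \frac{\partial}{\partial \xi_\alpha} + H.
\end{equation}
In both cases $F^i, H \in R_{q-1}$ and $G_\alpha \in R_q$ are arbitrary, and are determined by the operator.
\end{lemma}

\begin{proof}
Let $f$ be a smooth function with $f(x,tu) = t^d f(x,u)$ for $t \neq 0$, where $d \in \mathbb Z$. If $d < 0$, letting $t \to 0$ gives $f = 0$. If $d \geq 0$, differentiating $d$ times at $t = 0$ shows that $f$ is a homogeneous polynomial in $u$. Applied on $E^\ast$ to the coefficients of a derivation, this gives (\ref{eq:der}), and shows that no degree below $-1$ occurs.

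An operator $\sum_{|I| + |J| \leq q} \Delta^{I|J}(x,u)\, \partial_x^I \partial_u^J$ has degree $k$ if and only if each $\Delta^{I|J}$ has degree $k + |J|$. For $k = -q$, only the terms with $|J| = q$ survive, and their coefficients depend on $x$ alone. So core DOs are obtained from polynomials $K(x, \xi)$ by substituting $\partial / \partial u^\alpha$ for $\xi_\alpha$. This proves the first claim and (\ref{eq:comm}).

For $k = 1-q$, the surviving terms have either $|J| = q-1$, $|I| \leq 1$ and a coefficient depending on $x$ alone, or $|J| = q$, $|I| = 0$ and a coefficient linear in $u$. So a FWL DO is uniquely of the form $F^i \circ \partial_i + u^\alpha \circ G_\alpha + C$ with $C \in R_{q-1}$. By (\ref{eq:comm}) this equals (\ref{eq:DO}) with
\begin{equation}\label{eq:H}
H = C - \frac{\partial G_\alpha}{\partial \xi_\alpha}. \qedhere
\end{equation}
\end{proof}

Orders and degrees add under composition, and a commutator has order one less than the composition. Hence $DO_\lin(E)$ is a Lie algebra and a left $R$-module, it contains $R$, and $[DO_\lin (E), R] \subset R$. The same holds for $\mathfrak D_\poly (L_{E^\ast})$, in which $R$ sits as the multiplication operators. Since $R$ is commutative, both are Lie-Rinehart algebras over $R$, with the commutator as bracket and $T \mapsto [T, -]|_R$ as anchor. For a derivation, this anchor is the symbol. An \emph{isomorphism} of Lie-Rinehart algebras is an $R$-linear bijection preserving brackets and anchors.

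\section{Fiber-wise Linear Operators Acting on Delta Functions}\label{sec:delta}

A \emph{generalized function} on $E$ is a continuous linear functional on compactly supported smooth densities. Scalar DOs act on generalized functions by transposition. This action involves no choices, and it respects composition and restriction to open subsets (see, e.g., \cite[Sections 3.1 and 6.3]{H}). In a chart, define $\delta$ by
\[
\big\langle \delta, f(x,u)\, |dx\, du| \big\rangle = \int f(x,0)\, dx.
\]
Clearly
\begin{equation}\label{eq:delta}
\partial_i \delta = 0, \qquad u^\alpha \delta = 0.
\end{equation}
We send polynomial sections of $L_{E^\ast}$ to generalized functions on $E$ by the $R$-linear map
\[
j (K\, \Vol) = K \delta, \qquad K \in R,
\]
where, on the right, $K$ acts as a core DO.

\begin{lemma}\label{lem:j}
The map $j$ is injective. On the overlap of two charts, the two maps $j$ differ by a locally constant sign.
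\end{lemma}

\begin{proof}
Write $K = \sum_J K^J(x) \xi_J$. The value of $K \delta$ on a test density equal to $\phi(x) u^J |dx\, du|$ near $u = 0$ is $\pm J! \int K^J \phi\, dx$. So $K\delta = 0$ forces $K = 0$. If a second chart has fiber coordinates $u' = g(x) u$, then $\Vol = (\det g) \Vol'$, while $\delta = |\det g|\, \delta'$ by the change of variables formula. Hence $j' = \operatorname{sign}(\det g)\, j$.
\end{proof}

We can now prove Theorem \ref{theor:0}.

\begin{theorem}\label{theor:main}
For every $\Delta \in DO_\lin (E)$ there is a unique $A(\Delta) \in \mathfrak D_\poly (L_{E^\ast})$ such that, in every chart,
\begin{equation}\label{eq:A}
\Delta \circ j = j \circ A(\Delta).
\end{equation}
The map $A : DO_\lin (E) \to \mathfrak D_\poly (L_{E^\ast})$ is an isomorphism of Lie-Rinehart algebras over $R$, and it maps $DO_{q, \lin}(E)$ onto the derivations of degree $q-1$.
\end{theorem}

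\begin{proof}
In a chart, let $\Delta$ be given by (\ref{eq:DO}). By (\ref{eq:comm}) and (\ref{eq:delta}),
\[
\Delta (K \delta) = \left( F^i \frac{\partial K}{\partial x^i} - G_\alpha \frac{\partial K}{\partial \xi_\alpha} + HK \right) \delta .
\]
So (\ref{eq:A}) holds with $A(\Delta)$ equal to (\ref{eq:der}). No other derivation satisfies (\ref{eq:A}), because $j$ is injective and a derivation is determined by its values on $\Vol$, $x^i \Vol$ and $\xi_\alpha \Vol$. By Lemma \ref{lem:normal}, $A$ is a bijection from FWL DOs of order $q$ to derivations of degree $q-1$ over the chart. Equation (\ref{eq:A}) is unaffected if $j$ is multiplied by a locally constant sign. So these bijections agree on overlaps and glue to a global one.

For $K \in R$ and FWL DOs $\Delta, \Delta'$, Equation (\ref{eq:A}) and the $R$-linearity of $j$ give
\[
K \circ \Delta \circ j = j \circ K A(\Delta), \qquad [\Delta, \Delta'] \circ j = j \circ [A(\Delta), A(\Delta')].
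\]
By uniqueness, $A$ is $R$-linear and preserves commutators. As it is the identity on $R$, it also preserves anchors.
\end{proof}

\section{More on the Isomorphism: Symbols and Multivectors}\label{sec:symbols}

In \cite[Theorem 6.7]{PSV} the isomorphism is presented as $\Delta \mapsto (\sigma (\Delta), \Phi_\Delta)$, and this pair is viewed as an $L_E$-multivector. In this section we recall these notions and deduce that statement from Theorem \ref{theor:main}.

The \emph{symbol} of $\Delta \in DO_{q, \lin}(E)$ is the symmetric $q$-multivector
\[
\sigma (\Delta)(f_1, \ldots, f_q) = [\cdots [\Delta, f_1], \cdots, f_q].
\]
For $q \geq 1$ and a list $\bphi = (\varphi_1, \ldots, \varphi_{q-1})$ of sections of $E^\ast$, put $\ell_{\bphi} = (\ell_{\varphi_1}, \ldots, \ell_{\varphi_{q-1}})$. The operator
\[
\Delta_{\bphi} = [\cdots [\Delta, \ell_{\varphi_1}], \cdots, \ell_{\varphi_{q-1}}]
\]
is FWL of order $1$. So it is the sum of the degree $0$ vector field $X = \sigma (\Delta)(\ell_{\bphi}, -)$ and the function $\Psi = \Delta_{\bphi}(1) \in C^\infty (M)$. The formula $(D_X e)^\uparrow = [X, e^\uparrow]$ defines a derivation $D_X$ of $E$, which extends to $L$ by the Leibniz rule. By definition, $\Phi_\Delta (\bphi)$ is the derivation $D_X + \Psi$ of $L$. For $q = 0$ there is no $\Phi_\Delta$.

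Below, $\varphi^\uparrow$ acts on sections of $L_{E^\ast}$ by differentiation along the fibers.

\begin{proposition}\label{prop:Phi}
For every $U \in \Gamma (L)$,
\begin{equation}\label{eq:Phi}
\Phi_\Delta (\bphi)\, U = \varphi_1^\uparrow \cdots \varphi_{q-1}^\uparrow \big( A(\Delta) U \big).
\end{equation}
In particular, $\Phi_\Delta$ is symmetric and $C^\infty (M)$-multilinear.
\end{proposition}

\begin{proof}
Locally $X = X^i (x) \partial_i + X^\alpha_\beta (x) u^\beta \partial / \partial u^\alpha$, so $D_X e_\beta = - X^\alpha_\beta e_\alpha$ and $D_X \Vol = - X^\alpha_\alpha \Vol$. By (\ref{eq:H}), also $A(X) \Vol = - X^\alpha_\alpha \Vol$. Both $D_X$ and $A(X)$ differentiate functions of $x$ along $X^i \partial_i$, so they agree on $\Gamma (L)$. Hence $\Phi_\Delta (\bphi) U = A(\Delta_{\bphi}) U$. Now $A$ preserves commutators and, by (\ref{eq:der}), $A(\ell_\varphi) = - \varphi^\uparrow$. Therefore
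\[
A(\Delta_{\bphi}) = [\varphi_{q-1}^\uparrow, \cdots [\varphi_1^\uparrow, A(\Delta)] \cdots ].
\]
The $\varphi^\uparrow$ commute with each other and annihilate $U$, and (\ref{eq:Phi}) follows.
\end{proof}

Thus $A(\Delta)$ is the derivation with symbol $[\Delta, -]$ whose restriction to $\Gamma (L)$ has polarization $\Phi_\Delta$. This is the derivation assigned to $\Delta$ in \cite{PSV}.

We turn to multivectors. In what follows $\bff$ is a list of functions on $E$, and sums run over all ways of splitting it into two sublists $\bff', \bff''$ of the required lengths. Symmetric multivectors on $E$ form the usual Poisson algebra of polynomial functions on $T^\ast E$, with
\[
P_1 P_2 (\bff) = \sum P_1 (\bff') P_2 (\bff''), \qquad P_1 \bullet P_2 (\bff) = \sum P_1 \big(\bff', P_2 (\bff'')\big),
\]
and $\{P_1, P_2\} = P_1 \bullet P_2 - P_2 \bullet P_1$. The symbol of a composition is the product of the symbols. A $q$-multivector is \emph{core} if it has degree $-q$, and \emph{FWL} if it has degree $1-q$. Counting degrees as in Lemma \ref{lem:normal}, core multivectors form a copy of $R$, and FWL multivectors are locally, and uniquely, of the form $F^i \partial_i + G_\alpha u^\alpha$. Poisson brackets vanish on $R$, and (\ref{eq:comm}) holds for them as well.

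\begin{definition}[{\cite[Section 4]{PSV}}]
For $q \geq 1$, a \emph{symmetric $q$-$L_E$-multivector} is an $\mathbb R$-multilinear operator $D(f_1, \ldots, f_{q-1} | v) \in \Gamma (L_E)$, where $f_i \in C^\infty (E)$ and $v \in \Gamma (L_E)$. It is required to be symmetric in the $f_i$, to be a derivation in each of them, and to satisfy
\[
D(\bff | g v) = g D(\bff | v) + P_D (\bff, g) v, \qquad g \in C^\infty (E),
\]
for some symmetric $q$-multivector $P_D$. The product and the bracket are
\begin{align*}
D_1 \cdot D_2 (\bff | v) & = \sum P_{D_1}(\bff') D_2 (\bff'' | v) + \sum P_{D_2} (\bff') D_1 (\bff'' | v), \\
\{ D_1, D_2 \} & = D_1 \bullet D_2 - D_2 \bullet D_1,
\end{align*}
where
\[
D_1 \bullet D_2 (\bff | v) = \sum D_1 \big(\bff' | D_2 (\bff'' | v)\big) + \sum D_1 \big(\bff', P_{D_2}(\bff'') | v\big).
\]
For $q = 0$ we take functions $f$, with $P_f = f$ and $f \cdot D = fD$. The bracket $\{D, f\}$ is $D(f, \ldots | -)$, or $P_D(f)$ if $D$ is a $1$-$L_E$-multivector, or $0$ if $D$ is a function.
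\end{definition}

In a chart, $D$ is the same as a pair $(P, Q)$ of a symmetric $q$-multivector and a symmetric $(q-1)$-multivector (with $Q = 0$ if $q = 0$), via
\begin{equation}\label{eq:PQ}
D (\bff | g \Vol) = \big( P (\bff, g) + Q (\bff) g \big) \Vol .
\end{equation}

\begin{lemma}\label{lem:PQ}
In a chart,
\begin{align*}
(P_1, Q_1) \cdot (P_2, Q_2) & = (P_1 P_2,\ P_1 Q_2 + Q_1 P_2), \\
\{ (P_1, Q_1), (P_2, Q_2) \} & = \big(\{P_1, P_2\},\ \{P_1, Q_2\} + \{Q_1, P_2\}\big).
\end{align*}
\end{lemma}

\begin{proof}
The first formula, and the case where one factor is a function, are immediate from (\ref{eq:PQ}). Otherwise, by the Leibniz rule, the coefficient of $\Vol$ in $D_1 \bullet D_2 (\bff | g \Vol)$ is
\begin{multline*}
P_1 \bullet P_2 (\bff, g) + (P_1 \bullet Q_2 + Q_1 \bullet P_2)(\bff)\, g \\
+ \sum Q_1 (\bff') P_2 (\bff'', g) + \sum Q_2 (\bff') P_1 (\bff'', g) + Q_1 Q_2 (\bff)\, g .
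\end{multline*}
The second line is symmetric in the indices $1,2$, so it drops out of the bracket.
\end{proof}

Core and FWL $q$-$L_E$-multivectors are again those of degree $-q$ and $1-q$. So the core ones are the pairs $(K, 0)$ with $K \in R$, and the FWL ones are the pairs $(P, Q)$ with $P$ FWL and $Q \in R_{q-1}$. By Lemma \ref{lem:PQ}, the latter form a Lie-Rinehart algebra $\mathfrak D_{\mathrm{sym}, \lin}(L_E)$ over $R$, with anchor $\{P, -\}$. For such a $D$, and $q \geq 1$, one defines a derivation $\Phi_D (\bphi) = D(\ell_{\bphi} | -)$ of $L$. Inserting $\ell_\varphi$ in a multivector is the operation $\{-, \ell_\varphi\}$, which acts on $R$ as $\varphi^\uparrow$ by (\ref{eq:comm}). Hence
\begin{equation}\label{eq:PhiD}
\Phi_D (\bphi) \Vol = Q(\ell_{\bphi}) \Vol = \big(\varphi_1^\uparrow \cdots \varphi_{q-1}^\uparrow Q \big) \Vol .
\end{equation}
It follows that $(P_D, \Phi_D)$ determines $D$. As in \cite{PSV}, we identify $D$ with this pair.

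\begin{theorem}\label{theor:multi}
The map $\Delta \mapsto (\sigma (\Delta), \Phi_\Delta)$ is an isomorphism of Lie-Rinehart algebras $DO_\lin (E) \to \mathfrak D_{\mathrm{sym}, \lin}(L_E)$. It maps operators of order $q$, i.e.~derivations of $L_{E^\ast}$ of degree $q-1$, onto $q$-$L_E$-multivectors.
\end{theorem}

\begin{proof}
Work in a chart. To $D = (P, Q) = (F^i \partial_i + G_\alpha u^\alpha, H)$ attach the derivation $D^\ast = \{P, -\} + Q$. By (\ref{eq:comm}), this is exactly (\ref{eq:der}). So $D \mapsto D^\ast$ is an $R$-linear bijection onto $\mathfrak D_\poly (L_{E^\ast})$ that preserves anchors. The Jacobi identity and Lemma \ref{lem:PQ} give
\[
[D_1^\ast, D_2^\ast] = \{\{P_1, P_2\}, -\} + \{P_1, Q_2\} - \{P_2, Q_1\} = \{D_1, D_2\}^\ast .
\]
By Theorem \ref{theor:main}, the equation $D^\ast = A(\Delta)$ therefore defines an isomorphism of Lie-Rinehart algebras $\Delta \mapsto D$ over the chart. It sends (\ref{eq:DO}) to $(P,Q) = (\sigma (\Delta), H)$. The derivations $\Phi_D (\bphi)$ and $\Phi_\Delta (\bphi)$ both have symbol $\sigma (\Delta)(\ell_{\bphi}, -)|_{C^\infty (M)}$. Since $A(\Delta) \Vol = H \Vol$, they agree on $\Vol$ by (\ref{eq:Phi}) and (\ref{eq:PhiD}). Thus $(P_D, \Phi_D) = (\sigma (\Delta), \Phi_\Delta)$. This description involves no chart, so the local isomorphisms glue.
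\end{proof}

\begin{remark}
If a FWL DO is written with all coefficients on the left, as $\Delta = F^i \circ \partial_i + u^\alpha \circ G_\alpha + C$, then (\ref{eq:H}) gives
\[
A(\Delta) = F^i \partial_i - G_\alpha \frac{\partial}{\partial \xi_\alpha} + C - \frac{\partial G_\alpha}{\partial \xi_\alpha}.
\]
For instance, the Euler vector field goes to $-\xi_\alpha \partial / \partial \xi_\alpha - n$, as $\delta$ is homogeneous of degree $-n$. The divergence term should be added to the coordinate formula in \cite[Remark 6.8]{PSV}. This does not affect the theorem proved there.
\end{remark}

\end{document}
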